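\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}(G)}
\newcommand{\cK}{\mathcal{K}(G)}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}

\title{Almost-additive ergodic theorems beyond unimodular groups}
\author{Claude}
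\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a mean ergodic theorem for Banach space valued, almost-additive set functions on all amenable, locally compact, second countable groups. It requires no unimodularity, no tiling-admissibility of the boundary term and no measurability of the action, and it gives a necessary and sufficient condition for convergence. It rests on a characterization of the set functions which are integrals up to an error of lower order. We also determine the strong F{\o}lner sequences along which locally dominated, almost-additive processes converge almost everywhere, and show that all tempered ones qualify. Bounded, additive processes converge along a strong F{\o}lner sequence whenever the ordinary ergodic averages do, with no approximability assumption.
\end{abstract}

\section{Introduction}

Many extensive quantities, such as the eigenvalue counting function of an operator restricted to a region, are additive in the region only up to boundary effects. Let $F$ be a map of this kind, defined on subsets of an amenable group $G$ and with values in a Banach space $Z$. The basic question is whether $F(U_j)/|U_j|$ converges in norm along F{\o}lner sequences $(U_j)$. It was treated for $\ZZ^d$ in \cite{LMV}, for a class of countable groups in \cite{LSV}, and for all countable amenable groups in \cite{PS}.

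For continuous groups, the strongest result known to us is due to {\sc Pogorzelski} \cite[Theorem~5.7]{Pog}. It assumes that $G$ is unimodular, that the boundary term is \emph{tiling-admissible}, that $F$ is equivariant for a weakly measurable action on $Z$, and that the orbits have relatively weakly compact convex hulls. The later convergence theorems for scalar, subadditive functions in \cite{BHP,HS} also assume unimodularity. For countable groups, {\sc Brice\~no} and {\sc Iommi} \cite{BI1,BI2}, extending work of {\sc Cuneo} \cite{Cun}, showed that asymptotically additive maps are ergodic sums up to a negligible error. They obtained the same for their almost additive maps on residually finite groups.

Our main Theorem~\ref{thm:MET} removes the first three assumptions of \cite{Pog} and replaces weak compactness by a necessary and sufficient condition. If $G$ is not unimodular, equivariance has to involve the modular function, as it does for ergodic integrals. The boundary term is replaced by a weaker property, which we call weak almost additivity. Theorem~\ref{thm:structure} shows that this property holds if and only if
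\[
F(Q)=\int_Q f(g)\,dg+o(|Q|)
\]
for some bounded, continuous $f:G\to Z$. That theorem involves no action on $Z$ at all.

We then turn to almost everywhere convergence. In \cite[Theorem~7.12]{Pog} it is proved for \emph{approximable} bounded, additive processes with values in a reflexive space, along increasing strong F{\o}lner sequences satisfying the Tempelman condition. Approximability was added in a correction, and it was left undecided there for Poisson processes. Theorem~\ref{thm:BAP} shows that it is superfluous, and that every strong F{\o}lner sequence satisfying the $L^1$ pointwise ergodic theorem may be used. Theorem~\ref{thm:PWET} treats almost-additive processes with random boundary terms, under a local domination condition of the type used by {\sc Nguyen} and {\sc Zessin} \cite{NZ} on $\RR^d$. Both theorems identify the admissible sequences exactly and cover all tempered strong F{\o}lner sequences. Examples show that neither the domination nor the strong F{\o}lner property can be omitted.

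In place of the quasi tilings of \cite{OW} and the decomposition towers of \cite{Pog}, we use one random packing whose centers have exactly uniform intensity. It is derived from Matheron's dead leaves model, see \cite{BGR}. Random orderings of this kind also occur in \cite{KT}, and Poisson processes were used for covering arguments on amenable groups in \cite{Lin}.

Section~\ref{sec:prelim} collects facts on F{\o}lner sequences, and the packing is constructed in Section~\ref{sec:tiling}. The mean ergodic theorem is proved in Section~\ref{sec:MET}. Sections~\ref{sec:PWET} and~\ref{sec:BAP} contain the pointwise results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an amenable, locally compact, second countable Hausdorff group. We write $|A|$ and $dg$ for a left Haar measure, and $\Delta$ for the modular function, so that $|Ag|=\Delta(g)|A|$. The right Haar measure $m_R(A):=|A^{-1}|$ satisfies $dm_R(g)=\Delta(g)^{-1}dg$. We denote by $\cF$ the precompact Borel sets, by $\cK$ the compact sets of positive measure, and by $\cN$ the open, precompact, symmetric neighbourhoods of $\id$.

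For $K\in\cN$ and $A\in\cF$, put
\[
\inn_KA:=\{g\mid Kg\subseteq A\},\qquad \partial_KA:=KA\setminus\inn_KA .
\]
The $K$-boundary of a union or of a difference lies in the union of the $K$-boundaries. A set $A$ with $|A|>0$ is \emph{$(K,\delta)$-invariant} if $|\partial_KA|\le\delta|A|$. Since $\partial_K(Ag)=(\partial_KA)g$, right translations preserve this property, whether or not $G$ is unimodular.

Compact $(K,\delta)$-invariant sets always exist. Indeed, by \cite{EG} there is $A\in\cK$ with $|\overline K^2A|\le(1+\delta)|A|$, and $\overline KA$ is then such a set. A sequence $(U_j)$ in $\cK$ is a \emph{strong F{\o}lner sequence} if for each $(K,\delta)$ it is eventually $(K,\delta)$-invariant. By $Q\to G$ we denote the limit over $Q\in\cK$ as $Q$ becomes more and more invariant. Convergence in this sense is equivalent to convergence along every strong F{\o}lner sequence.

For a Banach space $Z$, let $\mathcal B$ be the space of bounded, strongly measurable functions $u:G\to Z$ with the supremum norm. For $Q,W\in\cK$, set
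\[
\av_Qu:=\frac1{|Q|}\int_Qu(g)\,dg,\qquad M_Wu(g):=\av_{Wg}u=\frac1{|W|}\int_Wu(tg)\,dt .
\]

\begin{Lemma}\label{lem:av}
For $u\in\mathcal B$ and $W\in\cK$, the function $M_Wu$ is bounded and continuous, and $\av_Q(M_Wu-u)\to0$ as $Q\to G$.
\end{Lemma}

\begin{proof}
The map $g\mapsto\one_{Wg}/|Wg|$ is continuous into $L^1(G)$, which gives the first claim. Choose $K\in\cN$ containing $W$. For $t\in W$ we have $tQ\triangle Q\subseteq\partial_KQ$, so $\|\int_Q(u(tg)-u(g))\,dg\|\le\|u\|_\infty|\partial_KQ|$. Now average over $t$.
\end{proof}

A sequence $(U_j)$ is \emph{tempered} if $|\bigcup_{i<j}U_i^{-1}U_j|\le c|U_j|$ for some $c$ and all $j$. Let $G$ act measurably on a standard probability space $(\Omega,\mu)$, preserving $\mu$. For $h\in L^1(\Omega)$ write
\[
I_Ah(\omega):=\int_Ah(g\omega)\,dg .
\]
The theorem of {\sc Lindenstrauss} \cite{Lin} states that $I_{U_j}h/|U_j|$ converges almost everywhere along every tempered F{\o}lner sequence. We need a bound for thickened sets. In \cite[Appendix~A]{LS} this is achieved by passing to a subsequence, which the next lemma avoids.

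\begin{Lemma}\label{lem:thick}
Let $(U_j)$ be a tempered strong F{\o}lner sequence, $L\in\cN$ and $h\in L^1_+(\Omega)$. Then $\sup_jI_{LU_j}h/|U_j|<\infty$ almost everywhere.
\end{Lemma}

\begin{proof}
For compact sets $A,B,X$ we have Ruzsa's triangle inequality
\[
|A^{-1}B|\,|X|\le|A^{-1}X|\,|X^{-1}B| .
\]
Indeed, $\one_{A^{-1}X}*\one_{X^{-1}B}$ is at least $|a^{-1}X|=|X|$ at each point $a^{-1}b$, and its integral is the right hand side.

Choose $K\in\cN$ containing $\overline L$. Take $A=\bigcup_{i\le j-2}\overline LU_i$, $B=\overline LU_j$ and $X=\inn_KU_{j-1}$. Since $\overline LX\subseteq U_{j-1}$, we have
\[
A^{-1}X\subseteq\bigcup_{i<j-1}U_i^{-1}U_{j-1},\qquad X^{-1}B\subseteq U_{j-1}^{-1}U_j .
\]
For large $j$ we have $|X|\ge|U_{j-1}|/2$, and hence $|A^{-1}B|\le2c^2|U_j|$. Thus the even and the odd terms of the F{\o}lner sequence $(\overline LU_j)$ each form a tempered sequence. Apply Lindenstrauss' theorem to both, and use $|\overline LU_j|/|U_j|\to1$.
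\end{proof}

\section{A tiling theorem}\label{sec:tiling}

\begin{Theorem}[Uniform random packing]\label{thm:pack}
Let $K\in\cN$ and $0<\delta<1$. There are compact $(K,\delta)$-invariant sets $S_1,\dots,S_N$, numbers $\rho_i>0$ with $\sum_i\rho_i|S_i|\le1$, a set $V\in\cN$ with $(\inn_KS_i)V\subseteq S_i$ for all $i$, and point processes $C_1,\dots,C_N$ on $G$ with the following properties.
\begin{enumerate}[(i)]
\item Almost surely, the sets $S_iVc$ $(1\le i\le N,\ c\in C_i)$ are pairwise disjoint.
\item $\EE\sum_{c\in C_i}\psi(c)=\rho_i\int\psi\,dm_R$ for every Borel function $\psi\ge0$.
\item Every $g\in G$ lies in $\bigcup_i\bigcup_{c\in C_i}(\inn_KS_i)c$ with probability at least $1-\delta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) \emph{Shapes.} Fix a compact symmetric neighbourhood $B$ of $\id$ and a set $L\in\cN$ containing $B^3K$. Let $W\in\cK$ be $(L,\theta)$-invariant, where $\theta\in(0,1)$ is chosen below. Put $a:=|\inn_LW|$ and $a':=|LW|$, so that $1\le a'/a\le(1+\theta)/(1-\theta)$.

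Choose $x_1,\dots,x_r\in W$ with $W\subseteq\bigcup_pBx_p$. For $J\subseteq\{1,\dots,r\}$ let $S_J:=\bigcup_{p\in J}Bx_p$. Take $V\in\cN$ so small that $x_pV\subseteq Bx_p$ for all $p$ and $(\inn_KS_J)V\subseteq S_J$ for all $J$. The latter is possible because $\inn_KS_J$ is a compact subset of the interior of $S_J$.

(2) \emph{Centers.} Let $\Pi$ be a Poisson process on $G\times(0,\infty)$ with intensity $m_R\otimes dt$. Almost surely, its points have distinct second coordinates. For $(c,t)\in\Pi$ we call $Wc$ a leaf of time $t$. For arbitrary $(c,t)\in G\times(0,\infty)$ define
\[
J(c,t):=\{p\mid B^2x_p\subseteq W,\text{ and $B^2x_pc$ meets no leaf of time less than $t$}\}.
\]
The law of $J(c,t)$ does not depend on $c$, by the right invariance of $m_R$. Moreover, $J(c,t)$ does not change if $(c,t)$ is added to $\Pi$. For $J\ne\emptyset$ put
\[
C_J:=\{c\mid (c,t)\in\Pi\text{ and }J(c,t)=J\text{ for some }t\},\qquad
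\rho_J:=\int_0^\infty\mathbb P\big(J(\id,t)=J\big)\,dt .
\]
The set $S_{J(c,t)}Vc$ lies in $Wc$ and misses all earlier leaves, which gives (i). The Mecke formula \cite[Theorem~4.1]{LP} gives (ii).

For a Borel set $A$ and any $g$, we have $\int\one_{Ac}(g)\,dm_R(c)=m_R(A^{-1}g)=|A|$. By (i) and (ii), it follows that $\sum_J\rho_J|S_J|\le1$. In the same way, for any subfamily of shapes the probability in (iii) is the sum of $\rho_J|\inn_KS_J|$ over that subfamily.

(3) \emph{Boundaries.} Write $S(t):=S_{J(\id,t)}$. If $g\in KS(t)$, then $g\in LW$ and no leaf of time less than $t$ contains $Lg$. The set of $c$ with $Lg\subseteq Wc$ is $(\inn_LW)^{-1}g$, which has $m_R$-measure $a$. Hence
\[
\EE|KS(t)|\le a'e^{-at}.
\]
Next, suppose that $g\in\inn_LW$ and that no leaf of time less than $t$ meets $Lg$. Each $y\in Kg$ lies in some $Bx_p$, and then $B^2x_p\subseteq B^3y\subseteq Lg\subseteq W$. So $p\in J(\id,t)$, and we conclude that $Kg\subseteq S(t)$. The set of $c$ for which $Wc$ meets $Lg$ is $(LW)^{-1}g$, which has $m_R$-measure $a'$. Hence
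\[
\EE|\inn_KS(t)|\ge ae^{-a't}.
\]
Integration over $t$ yields
\[
\sum_J\rho_J|\inn_KS_J|\ge\frac a{a'},\qquad\sum_J\rho_J|\partial_KS_J|\le\frac{a'}a-\frac a{a'} .
\]

(4) \emph{Selection.} Keep only those $J$ for which $\rho_J>0$ and $S_J$ is $(K,\delta)$-invariant. The discarded shapes contribute at most $\delta^{-1}(a'/a-a/a')$ to the first sum. Thus (iii) holds if $\theta$ is small enough.
\end{proof}

\section{A mean ergodic theorem for set functions}\label{sec:MET}

For a map $F:\cK\to Z$ we write $\varphi(Q):=F(Q)/|Q|$.

\begin{Definition}\label{def:waa}
The map $F$ is \emph{weakly almost additive} if there is $C\ge0$ with the following property. For every $\eps>0$ there is a pair $(K,\delta)$ such that
\begin{equation}\label{eq:waa}
\Big\|F(Q)-\sum_{k=1}^mF(Q_k)\Big\|\le\eps|Q|+C\Big|Q\setminus\bigcup_{k=1}^mQ_k\Big|
\end{equation}
whenever $m\ge0$, the sets $Q,Q_1,\dots,Q_m\in\cK$ are $(K,\delta)$-invariant, and the $Q_k$ are pairwise disjoint subsets of $Q$.
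\end{Definition}

Part (a) of the next proposition covers all bounded, almost additive functions of \cite{Pog}, with or without tiling-admissibility. Part (b) shows that no compatibility of the boundary term with set operations is needed if it is small on all sufficiently invariant Borel sets.

\begin{Proposition}\label{prop:waa}
Let $F:\cF\to Z$ and $b:\cF\to[0,\infty)$ satisfy $\|F(Q)\|\le C|Q|$ and $\|F(Q)-\sum_kF(Q_k)\|\le\sum_kb(Q_k)$ for all finite Borel partitions $Q=\bigsqcup_kQ_k$. Then $F$ is weakly almost additive in each of the following cases.
\begin{enumerate}[(a)]
\item $b(Q)/|Q|\to0$ as $Q\to G$, and $b(A\setminus A')\le b(A)+b(A')$ for all $A,A'\in\cF$.
\item For each $\eps>0$ there is $(K_0,\delta_0)$ such that $b(A)\le\eps|A|$ for all $(K_0,\delta_0)$-invariant $A\in\cF$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Q,Q_k$ be as in Definition~\ref{def:waa}, and put $R:=Q\setminus\bigcup_kQ_k$. In case (a), we have $b(R)\le b(Q)+\sum_kb(Q_k)$. So the left hand side of \eqref{eq:waa} is at most $C|R|+b(Q)+2\sum_kb(Q_k)$, which suffices.

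Consider case (b). If $G$ is compact, then $G$ is the only $(G,1/2)$-invariant set and the claim is trivial. Otherwise $\ker\Delta$ is non-compact, since a group with a compact normal subgroup and abelian quotient is unimodular.

Let $\eps,\delta_0<1$ and fix a compact $(K_0,\delta_0/2)$-invariant set $S$. Choose $K\supseteq K_0$ with $\eps|K|\ge|S|$, and put $\delta:=\eps\delta_0/4$. There is $g\in\inn_KQ$, and then $|Sg|\le\eps|Kg|\le\eps|Q|$. Hence we find a union $E$ of disjoint sets $Sgy$, $y\in\ker\Delta$, which misses $Q$ and satisfies $\eps|Q|\le|E|\le2\eps|Q|$. The set $E$ is $(K_0,\delta_0/2)$-invariant, and
\[
|\partial_{K_0}(R\cup E)|\le2\delta|Q|+\delta_0|E|/2\le\delta_0|E| .
\]
So all members of the two partitions $\{Q,E\}$ and $\{Q_1,\dots,Q_m,R\cup E\}$ of $Q\cup E$ are $(K_0,\delta_0)$-invariant. Comparing these partitions, we bound the left hand side of \eqref{eq:waa} by
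\[
C|E|+C|R\cup E|+2\eps|Q\cup E|\le C|R|+(4C+6)\eps|Q| .\qedhere
\]
\end{proof}

Let $\{T_g\}$ be a representation of $G$ on $Z$ with $\kappa:=\sup_g\|T_g\|<\infty$, and let $\Fix$ be its space of fixed vectors. No measurability in $g$ is assumed. We call $F$ \emph{equivariant} if
\begin{equation}\label{eq:equi}
F(Qg)=\Delta(g)\,T_{g^{-1}}F(Q)\qquad\text{for all $Q$ and $g$.}
\end{equation}
On $\cK$, this says that $\varphi(Qg)=T_{g^{-1}}\varphi(Q)$. For unimodular groups it is the condition of \cite{Pog}. In general, it is the identity satisfied by the integrals $\int_QT_{g^{-1}}v\,dg$. Without the factor $\Delta(g)$, the bound $\|F(Q)\|\le C|Q|$ would force $F=0$ on every non-unimodular group.

\begin{Theorem}[Integral representation]\label{thm:structure}
A map $F:\cK\to Z$ is weakly almost additive if and only if there is a bounded, continuous $f:G\to Z$ with
\[
\lim_{Q\to G}\frac1{|Q|}\Big\|F(Q)-\int_Qf(g)\,dg\Big\|=0 .
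\]
If, in addition, $F$ is equivariant and all maps $g\mapsto F(Qg)$ are continuous, then one can take $f(g)=T_{g^{-1}}v$ with $v\in Z$.
\end{Theorem}

\begin{proof}
If $f$ exists, then \eqref{eq:waa} holds with $C=\|f\|_\infty$. Conversely, let $F$ be weakly almost additive. For $u\in\mathcal B$ put
\[
d(u):=\limsup_{Q\to G}\|\varphi(Q)-\av_Qu\| .
\]

(1) \emph{The infimum of $d$ is zero.} Let $0<\eps<1$ and choose $(K,\delta)$ as in Definition~\ref{def:waa}, with $\delta\le\eps$. The case $m=0$ gives $\|\varphi(P)\|\le C+1$ for all $(K,\delta)$-invariant $P\in\cK$.

Take the packing of Theorem~\ref{thm:pack}. Since $F$ need not be measurable in any sense, we round the centers. Cover $G$ by sets $Vy_1,Vy_2,\dots$, and let $\pi(c):=y_n$ for the first $n$ with $c\in Vy_n$. Then $\pi$ is Borel, $\pi(c)\in Vc$, and $\pi$ takes finitely many values on each precompact set. The sets $S_i\pi(c)$, $c\in C_i$, will be called tiles. They are $(K,\delta)$-invariant and pairwise disjoint, and $S_i\pi(c)\supseteq(\inn_KS_i)c$.

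Only finitely many possible tiles meet a given compact set. If $p(P)$ denotes the probability that $P$ is a tile, then
\[
1-\delta\le\sum_Pp(P)\one_P\le1\qquad\text{everywhere on $G$.}
\]
Define $u:=\sum_Pp(P)\varphi(P)\one_P$. Then $u\in\mathcal B$ and $\|u\|_\infty\le C+1$.

Choose $K'\in\cN$ containing all the sets $S_iS_i^{-1}$. A possible tile that meets $\inn_{K'}Q$ is contained in $Q$. For a $(K,\delta)$-invariant $Q$, we apply \eqref{eq:waa} to the tiles contained in $Q$ and take expectations. This gives
\[
\Big\|F(Q)-\sum_{P\subseteq Q}p(P)F(P)\Big\|\le(\eps+C\delta)|Q|+C|\partial_{K'}Q| .
\]
The sum differs from $\int_Qu$ by at most $(C+1)|\partial_{K'}Q|$ in norm. Hence $d(u)\le(1+C)\eps$.

(2) \emph{The infimum is attained.} We adapt the argument of \cite{Cun,BI1}. Choose $u_n\in\mathcal B$ with $d(u_n)<2^{-n}$. Then $\|\av_Q(u_{n+1}-u_n)\|\le2^{1-n}$ for all sufficiently invariant $Q$. Since right translations preserve invariance, there is $W_n\in\cK$ with $\|M_{W_n}(u_{n+1}-u_n)\|_\infty\le2^{1-n}$. So the continuous functions
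\[
f_n:=M_{W_1}u_1+\sum_{k<n}M_{W_k}(u_{k+1}-u_k)
\]
converge uniformly to a bounded, continuous $f$. By Lemma~\ref{lem:av}, we have $d(f_n)=d(u_n)$. As $d$ is $1$-Lipschitz, $d(f)=0$.

(3) \emph{The equivariant case.} Let $e(K,\delta)$ be the supremum of $\|\varphi(Q)-\av_Qf\|$ over all $(K,\delta)$-invariant $Q\in\cK$. It tends to zero as $K$ grows and $\delta$ decreases. For every $(K,\delta)$-invariant $W\in\cK$,
\begin{equation}\label{eq:self}
\sup_{g\in G}\|\varphi(Wg)-M_Wf(g)\|\le e(K,\delta),\qquad d(M_Wf)=0 .
\end{equation}
Under the additional assumptions, it follows that $u(g):=T_{g^{-1}}\varphi(W)$ satisfies $d(u)\le e(K,\delta)$. The continuous functions of the form $g\mapsto T_{g^{-1}}v$ form a closed subspace of $\mathcal B$ which all the operators $M_W$ preserve. We can therefore repeat step (2) inside this subspace.
\end{proof}

Denote by $H(K,\delta)$ the convex hull of $\{\varphi(Q)\mid Q\in\cK\text{ is $(K,\delta)$-invariant}\}$.

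\begin{Theorem}[Mean ergodic theorem for set functions]\label{thm:MET}
Let $G$ be an amenable, locally compact, second countable group with a uniformly bounded representation $\{T_g\}$ on a Banach space $Z$. Let $F:\cK\to Z$ be weakly almost additive and equivariant.
\begin{enumerate}[(A)]
\item The averages $F(U_j)/|U_j|$ converge in norm along every strong F{\o}lner sequence if and only if $\dist(\Fix,H(K,\delta))=0$ for all $(K,\delta)$. In that case, the limit $\overline F$ is independent of the sequence and belongs to $\Fix$.
\item Suppose that along one strong F{\o}lner sequence $(W_n)$, the closed convex hulls of the orbits $\{T_g\varphi(W_n)\mid g\in G\}$ are weakly compact. Then $\overline F$ exists. The $n$-th hull contains a fixed vector $z_n$, and $z_n\to\overline F$ for every such choice.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $f$, $d$ and $e$ from the previous proof. Let $z\in\Fix$ and $w=\sum_k\lambda_k\varphi(Q_k)\in H(K,\delta)$, with $(K,\delta)$-invariant sets $Q_k$. Put $u:=\sum_k\lambda_kM_{Q_k}f$. By \eqref{eq:self} and equivariance, we have $d(u)=0$ and $\|u(g)-T_{g^{-1}}w\|\le e(K,\delta)$ for all $g$. Also, $\|T_{g^{-1}}w-z\|\le\kappa\|w-z\|$. Therefore
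\begin{equation}\label{eq:key}
\limsup_{Q\to G}\|\varphi(Q)-z\|\le e(K,\delta)+\kappa\,\dist\big(z,H(K,\delta)\big).
\end{equation}

If the condition in (A) holds, then the right hand side can be made arbitrarily small. So $\varphi(Q)$ is Cauchy as $Q\to G$, and it converges. Conversely, suppose that there is convergence along all strong F{\o}lner sequences. Interlacing two of them shows that the limit $\overline F$ is the same for all. Since $(U_jg)$ is a strong F{\o}lner sequence together with $(U_j)$, we get $\overline F\in\Fix$. Clearly $\overline F$ lies in the closure of each $H(K,\delta)$. This proves (A).

For (B), note that the $T_g$ are isometries for the equivalent norm $\sup_g\|T_gz\|$. By the theorem of Ryll-Nardzewski \cite{RN}, a group of linear isometries which preserves a non-empty, weakly compact, convex set has a fixed point in it. This gives $z_n$. For given $(K,\delta)$ and large $n$, the vector $z_n$ lies in the closure of $H(K,\delta)$. Thus (A) applies, and \eqref{eq:key} gives $\|\overline F-z_n\|\le e(K,\delta)$.
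\end{proof}

\begin{Remark}
In the setting of \cite[Theorem~5.7]{Pog}, the classical ergodic limit $S(W)$ of the averages of $g\mapsto F(Wg)$ is a fixed vector in the closed convex hull of the orbit of $F(W)$. So (B) gives
\[
\overline F=\lim_{W\to G}S(W)/|W| ,
\]
and a single set replaces the weighted sum over a family of tiles used there.

Theorem~\ref{thm:structure} also strengthens \cite[Corollary~5.8]{Pog}, where no action is given. Suppose that the maps $g\mapsto\varphi(W_ng)$ are weakly measurable along some strong F{\o}lner sequence $(W_n)$, and that their averages over $U_j$ converge in norm to $z_n$. Then \eqref{eq:self} shows that $\varphi(U_j)$ converges, with limit $\lim_nz_n$.
\end{Remark}

\section{Pointwise ergodic theorems}\label{sec:PWET}

Fix an action of $G$ on $(\Omega,\mu)$ as in Section~\ref{sec:prelim}, and let $Z=L^1(\Omega,Y)$ for a Banach space $Y$. For $z\in Z$, we write $\|z\|_Y$ for the function $\omega\mapsto\|z(\omega)\|_Y$. Relations between functions on $\Omega$ are meant almost everywhere. We allow two kinds of representations:
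\begin{itemize}
\item $Y$ is arbitrary and $T_gz(\omega)=z(g^{-1}\omega)$; here we put $\kappa=1$;
\item $Y$ is reflexive and $\|T_gz(\omega)\|_Y\le\kappa\|z(g^{-1}\omega)\|_Y$ for a constant $\kappa\ge1$, as in \cite{Pog}.
\end{itemize}
Auxiliary scalar processes always refer to the first kind.

In both cases, all orbits have weakly compact closed convex hulls. For reflexive $Y$, the hulls are bounded and uniformly integrable, so Dunford's theorem \cite[Theorem~IV.2.1]{DU} applies. In the first case, this covers simple functions, since they have finite-dimensional range. The vectors with the property in question form a closed set, so it covers all of $Z$.

\begin{Definition}\label{def:dom}
An equivariant map $F:\cF\to Z$ is a \emph{dominated, almost-additive process} if there is an equivariant map $\beta:\cF\to L^1_+(\Omega)$ with the following properties.
\begin{enumerate}[(i)]
\item $\|F(Q)-\sum_kF(Q_k)\|_Y\le\sum_k\beta(Q_k)$ for every finite Borel partition $Q=\bigsqcup_kQ_k$.
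\item $\|\beta(Q)\|_1/|Q|\to0$ as $Q\to G$.
\item There are $V_0\in\cN$ and $h_0\in L^1_+(\Omega)$ such that $D(A):=\|F(A)\|_Y+\beta(A)\le h_0$ for every Borel set $A\subseteq V_0$.
\end{enumerate}
\end{Definition}

For example, (ii) and (iii) hold if $\|F(Q)\|_Y\le C|Q|$ and $\beta(Q)$ is a multiple of $|\partial_KQ|$. Note that equivariance gives
\begin{equation}\label{eq:D}
D(Ag)(\omega)\le\kappa\Delta(g)D(A)(g\omega).
\end{equation}

\begin{Lemma}\label{lem:dom}
Let $F$ be a dominated, almost-additive process. There are $L\in\cN$ and $h\in L^1_+(\Omega)$ such that for all $Q\in\cK$ and all disjoint compact sets $Q_1,\dots,Q_m\subseteq Q$, with $R:=Q\setminus\bigcup_kQ_k$,
\begin{equation}\label{eq:rem}
\Big\|F(Q)-\sum_kF(Q_k)\Big\|_Y\le\sum_k\beta(Q_k)+I_{LR}h .
\end{equation}
Moreover, $\overline F=\lim_{Q\to G}\varphi(Q)$ exists in $Z$ and belongs to $\Fix$.
\end{Lemma}

\begin{proof}
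Choose $L\in\cN$ with $L^3\subseteq V_0$. Take a maximal family of points $y_l\in R$ for which the sets $Ly_l$ are disjoint. It is finite, and $R$ has a Borel partition into sets $A_l\subseteq L^2y_l$.

For each $y\in Ly_l$ we have $A_l\subseteq V_0y$, so $D(A_l)(\omega)\le\kappa\Delta(y)h_0(y\omega)$ by \eqref{eq:D}. Average this over $y\in Ly_l$ with respect to $m_R$, noting that $m_R(Ly_l)=|L|$. With $h:=\kappa h_0/|L|$, we obtain $D(A_l)\le I_{Ly_l}h$, and hence $\sum_lD(A_l)\le I_{LR}h$. Now \eqref{eq:rem} follows from (i), applied to the partition of $Q$ into the $Q_k$ and the $A_l$.

Since $|LR|\le|R|+|\partial_LQ|+\sum_k|\partial_LQ_k|$, integration of \eqref{eq:rem} over $\Omega$ shows that $F$ is weakly almost additive, with $C=\|h\|_1$. Apply Theorem~\ref{thm:MET}(B).
\end{proof}

\begin{Theorem}[Convergence of almost-additive processes]\label{thm:PWET}
For a strong F{\o}lner sequence $(U_j)$ and the given action on $\Omega$, the following are equivalent.
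\begin{enumerate}[(a)]
\item Every dominated, almost-additive process satisfies $\|F(U_j)/|U_j|-\overline F\|_Y\to0$ almost everywhere.
\item $\sup_jI_{LU_j}w/|U_j|<\infty$ almost everywhere, for all $L\in\cN$ and $w\in L^1_+(\Omega)$.
\end{enumerate}
Both statements hold if $(U_j)$ is tempered.
\end{Theorem}

\begin{proof}
The last assertion is Lemma~\ref{lem:thick}. The map $F(Q):=I_{LQ}w$ is a dominated, almost-additive process, with $\beta(Q)=I_{LQ\setminus Q}w$. Hence (a) implies (b).

Assume (b). Replacing $F(Q)$ by $F(Q)-|Q|\overline F$, which again satisfies Definition~\ref{def:dom}, we may assume that $\overline F=0$. Then $\|D(Q)\|_1/|Q|\to0$ as $Q\to G$. Take $L$ and $h$ from Lemma~\ref{lem:dom}, and let $0<\eps<1$. Choose $K\supseteq L$ and $\delta\le\eps$ such that $\|D(S)\|_1\le\eps|S|$ for all $(K,\delta)$-invariant $S\in\cK$.

Take the packing of Theorem~\ref{thm:pack}, independent of $\omega$; the symbol $\EE$ refers only to the packing. Fix points $s_i\in S_i$ and a set $K'\in\cN$ containing $L$ and all $S_iS_i^{-1}$. For $Q\in\cK$, let $\mathcal P$ be the finite family of those sets $S_ic$, $c\in C_i$, which are contained in $Q$. Put $R:=Q\setminus\bigcup\mathcal P$.

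By \eqref{eq:D},
\begin{equation}\label{eq:X}
\sum_{P\in\mathcal P}D(P)(\omega)\le X(\omega):=\kappa\sum_i\sum_{c\in C_i}\one_Q(s_ic)\,\Delta(c)\,D(S_i)(c\omega).
\end{equation}
Theorem~\ref{thm:pack}(ii) and the substitution $g=s_ic$ give
\begin{equation}\label{eq:u}
\EE X=I_Qu,\qquad\text{where}\quad u(\omega):=\kappa\sum_i\rho_iD(S_i)(s_i^{-1}\omega),\quad\|u\|_1\le\kappa\eps .
\end{equation}

Let $O$ be the complement of the union in Theorem~\ref{thm:pack}(iii), so that $\mathbb P(g\in O)\le\eps$ for every $g$. If $g\in\inn_{K'}Q\setminus O$, then $Lg$ is contained in a member of $\mathcal P$, and so $g\notin LR$. Hence
\begin{equation}\label{eq:R}
LR\cap\inn_{K'}Q\subseteq O .
\end{equation}
Combining \eqref{eq:rem}, \eqref{eq:X} and \eqref{eq:R}, we obtain for almost every packing
\[
\|F(Q)\|_Y\le X+I_{Q\cap O}h+I_{LQ\cap\partial_{K'}Q}h .
\]
The right hand side is jointly measurable in the packing and in $\omega$. By Fubini's theorem we may take the expectation. Choose $M$ with $\|(h-M)_+\|_1\le\eps$, and put $w_\eps:=u+\eps h+(h-M)_+$. We arrive at
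\[
\|F(Q)\|_Y\le I_{LQ}w_\eps+M|\partial_{K'}Q|,\qquad\|w_\eps\|_1\le(\kappa+\|h\|_1+1)\eps .
\]

The set $L$ does not depend on $\eps$, and $w:=\sum_{n\ge1}2^nw_{4^{-n}}$ is integrable. So for every $n$,
\[
\limsup_{j\to\infty}\|\varphi(U_j)\|_Y\le2^{-n}\sup_jI_{LU_j}w/|U_j| .
\]
By (b), the left hand side vanishes almost everywhere.
\end{proof}

The domination (iii) cannot be replaced by the bound $\|F(Q)\|_1\le C|Q|$, which suffices for mean convergence when $\beta$ is a multiple of $|\partial_KQ|$.

\begin{Example}
Let $G=\RR$ act by shifts on white noise $\mathsf W$, and set
\[
F(Q):=\mathsf W(Q)\,\one\{|\mathsf W(Q)|>1\}.
\]
Then $\|F(Q)\|_1\le\|\mathsf W(Q)\|_2^2=|Q|$ and $|F(Q)-\mathsf W(Q)|\le1$. For $K=(-1,1)$, every non-empty bounded set has $|\partial_KQ|\ge2$. So (i) and (ii) hold with $\beta(Q)=|\partial_KQ|$.

Let $\mathcal A_n$ consist of all unions, including the empty one, of closed dyadic intervals of order $k_n$ in $[n,n+1]$. The maximum of $\mathsf W$ over $\mathcal A_n$ is the sum of the positive parts of its values on these intervals. If $k_n$ is large enough, this exceeds $2n$ with probability at least $1-2^{-n}$.

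List the sets $[0,n]\cup A$, $A\in\mathcal A_n$, successively for $n=1,2,\dots$. This is a tempered strong F{\o}lner sequence. Since $\mathsf W([0,n])/n\to0$, the averages $\varphi(U_j)$ almost surely have $0$ as a cluster point and upper limit at least $2$.
\end{Example}

\section{Bounded, additive processes}\label{sec:BAP}

We keep the setting of Section~\ref{sec:PWET}. A \emph{bounded, additive process} is an equivariant, finitely additive map $F:\cF\to Z$ with $\|F(Q)\|_Z\le C|Q|$. For unimodular $G$, every stationary random measure of finite intensity is an example, and in particular every homogeneous Poisson process. For these processes no thickening is needed.

\begin{Theorem}[Convergence of bounded, additive processes]\label{thm:BAP}
For a strong F{\o}lner sequence $(U_j)$ and the given action on $\Omega$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every bounded, additive process, $F(U_j)/|U_j|$ converges almost everywhere in $Y$ to its mean limit $\overline F\in\Fix$.
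\item $I_{U_j}w/|U_j|$ converges almost everywhere for every $w\in L^1(\Omega)$.
\end{enumerate}
In particular, (a) holds if $(U_j)$ is tempered.
\end{Theorem}

\begin{proof}
Statement (b) is a special case of (a), and it holds for tempered sequences by \cite{Lin}. Assume (b).

We call a bounded, additive process $\eta$ with values in $L^1_+(\Omega)$ a \emph{positive process}. It is countably additive in $L^1$ on compact sets. So the usual construction of regular conditional distributions represents it by a random Radon measure $\eta_\omega$. For each $g$ and almost every $\omega$, we have $\eta_\omega(Ag)=\Delta(g)\eta_{g\omega}(A)$ for all $A$. By the uniqueness of Haar measure, $\|\eta(A)\|_1=\iota(\eta)|A|$ for a constant $\iota(\eta)$.

(1) \emph{A dominating process.} We use an equivariant version of the variation, cf.\ \cite[Section~7]{Pog}. For $z\in Z$, let $[z]$ be the essential supremum of the functions $\omega\mapsto\|T_gz(g\omega)\|_Y$, $g\in G$. Then $[\,\cdot\,]$ is subadditive, $\|z\|_Y\le[z]\le\kappa\|z\|_Y$, and $[T_{g^{-1}}z](\omega)=[z](g\omega)$.

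Let $\xi(Q)$ be the essential supremum of $\sum_k[F(Q_k)]$ over the finite Borel partitions of $Q$. These sums increase under refinement and have integral at most $\kappa C|Q|$. Hence $\xi$ is a positive process, and $\|F(Q)\|_Y\le\xi(Q)$. In particular, $F$ satisfies Definition~\ref{def:dom} with $\beta=0$ and $h_0=\xi(V_0)$, so $\overline F$ exists. As before, we assume from now on that $\overline F=0$.

(2) \emph{A maximal inequality.} By (b) and Banach's principle \cite[Section~1.7]{Kre}, there is a function $\gamma$ with $\gamma(\lambda)\to0$ as $\lambda\to\infty$ such that
\[
\mu\big(\sup\nolimits_jI_{U_j}w/|U_j|>\lambda\|w\|_1\big)\le\gamma(\lambda)\qquad(w\in L^1_+(\Omega)).
\]
We transfer this to a positive process $\eta$ by mollification, as one does for convolution operators \cite{dG}. Let $V_n\in\cN$ shrink to $\id$, and put $w_n:=\eta(V_n)/|V_n|$, so that $\|w_n\|_1=\iota(\eta)$. For $U\in\cK$, Fubini's theorem gives
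\[
I_Uw_n=\frac1{|V_n|}\int_U\eta(V_ng)\,dm_R(g)=\int k_n\,d\eta,\qquad k_n(x):=\frac1{|V_n|}\int_{V_n}\one_U(v^{-1}x)\,dv .
\]
Since $k_n\to\one_U$ in $L^1(G)$, we get $I_Uw_n\to\eta(U)$ in $L^1(\Omega)$. We apply this to $U_1,\dots,U_J$ and then let $J\to\infty$. It follows that
\begin{equation}\label{eq:max}
\mu\big(\sup\nolimits_j\eta(U_j)/|U_j|>\lambda\,\iota(\eta)\big)\le\gamma(\lambda).
\end{equation}

(3) \emph{Truncation.} Fix $L\in\cN$. For $M>0$, let $\xi^M_\omega$ be the restriction of $\xi_\omega$ to the set of $x$ with $\xi_\omega(L^2x)>M\Delta(x)$. This is a positive process, and $\iota(\xi^M)\to0$ as $M\to\infty$ by dominated convergence.

Put $\xi':=\xi-\xi^M$ and $c_L:=\sup_L\Delta$. If $\xi'_\omega(Ly)>0$, then $Ly$ contains a point $x$ with $\xi_\omega(L^2x)\le M\Delta(x)$, and $Ly\subseteq L^2x$. So $\xi'_\omega(Ly)\le Mc_L\Delta(y)$ for all $y$. For $A\in\cF$, this yields
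\begin{equation}\label{eq:trunc}
|L|\,\xi'_\omega(A)\le\int_{LA}\xi'_\omega(Ly)\,dm_R(y)\le Mc_L|LA| .
\end{equation}

(4) \emph{Conclusion.} Let $0<\eps<1$, and take $u$, $K'$, $X$, $R$ and $O$ as in the proof of Theorem~\ref{thm:PWET}. Additivity, \eqref{eq:X} and \eqref{eq:R} give
\[
\|F(Q)\|_Y\le X+\xi(R)\le X+\xi(Q\cap O)+\xi(Q\cap\partial_{K'}Q).
\]
Choose $M$ with $\iota(\xi^M)\le\eps$. We take the expectation over the packing and use \eqref{eq:u} and \eqref{eq:trunc} to obtain
\[
\|F(Q)\|_Y\le\eta_\eps(Q)+\frac{Mc_L}{|L|}\,|L\partial_{K'}Q|,\qquad\eta_\eps(Q):=I_Qu+\eps\,\xi(Q)+\xi^M(Q).
\]
The set $L\partial_{K'}Q$ lies in $\partial_{K''}Q$ for any $K''\in\cN$ containing $K'L$. Therefore
\[
\limsup_{j\to\infty}\|\varphi(U_j)\|_Y\le\sup_j\eta_\eps(U_j)/|U_j| .
\]
Here $\eta_\eps$ is a positive process with $\iota(\eta_\eps)\le(\kappa+\iota(\xi)+1)\eps$. By \eqref{eq:max}, the right hand side tends to zero in measure as $\eps\to0$. This proves (a).
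\end{proof}

The equivalence fails for \emph{weak} F{\o}lner sequences, for which one only requires that $|KU_j\triangle U_j|/|U_j|\to0$ for all non-empty compact $K$.

\begin{Example}
Let $G=\RR$ act on $\Omega=\RR/\ZZ$ by rotations, and consider the bounded, additive process $F(Q)(\omega):=\operatorname{card}\{x\in Q\mid x+\omega=0\text{ in }\Omega\}$. Choose open arcs $J_j\subseteq\Omega$ with lengths tending to zero, such that every point belongs to infinitely many of them and is missed by infinitely many. The sets
\[
U_j:=\{x\in[0,j]\mid -x\bmod1\notin J_j\}
\]
form a tempered weak F{\o}lner sequence, so (b) holds by \cite{Lin}. However, $F(U_j)(\omega)=0$ for $\omega\in J_j$, and $F(U_j)(\omega)\ge j$ otherwise. Thus $F(U_j)/|U_j|$ diverges everywhere.
\end{Example}

\end{document}
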